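\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}[2]{\R^{#1\times #2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lsc}{lsc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Glim}{\Gamma\text{-}lim}
\DeclareMathOperator*{\Gliminf}{\Gamma\text{-}lim\,inf}
\DeclareMathOperator*{\Glimsup}{\Gamma\text{-}lim\,sup}

\begin{document}

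\begin{center}
\begin{Large}
$\Gamma$-closure under general convex growth, its optimal range, and applications to homogenization and geometric linearization
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a $\Gamma$-closure theorem for integral functionals of maps $u:\Omega\subset\R^n\to\R^m$. The approximating densities need no upper bound, and the limiting densities may grow like a superlinear even convex function $\Phi$, with no doubling condition. The theorem holds if $m=1$, if $n\le2$, if $\Phi$ is invariant under orthogonal maps of the target, if $\Phi$ is $p$-coercive with $p>n-1$, or if $\Phi$ has $(p,q)$-growth with $p>1$ and $\frac1q\ge\frac1p-\frac1{n-1}$. For $n\ge4$ the last range is optimal: outside it we construct autonomous convex integrals with a Lavrentiev gap. As applications we homogenize nonconvex densities of convex growth, and we show that homogenization and geometric linearization commute for multi-well energies which may be infinite and grow only linearly.
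\end{abstract}

\tableofcontents

\section{Introduction}

Many models in materials science contain several small parameters. A reduced model is then most useful if it does not depend on the order in which these parameters tend to zero. The standard example is an elastic composite under a weak load. Its fine structure is removed by homogenization \cite{Br85,Mu87}. The smallness of the displacements leads to linearization \cite{DNP} or, for several energy wells, to geometric linearization \cite{Sch}. For a single well the two limits were shown to commute in \cite{MN,GN}; see also \cite{NR}.

Building on a theorem of Braides \cite{Br86}, Jesenko and Schmidt \cite{JS} traced such results back to one principle, which they call $\Gamma$-closure. If densities $f^{(j)}_\eps$ approach $f^{(\infty)}_\eps$ on bounded sets of matrices, in an averaged sense, then the corresponding $\Gamma$-limits in $\eps$ converge as $j\to\infty$. Their theorem requires a common upper bound of order $p\in(1,\infty)$ and a common G{\aa}rding inequality of the same order. Their Remark~2.8 proposes to remove the upper bound by Lipschitz truncation. The case $p=1$ is discussed in \cite{Je}, and Braides, Dal Maso and Le Bris \cite{BDL} give a localized version under standard $p$-growth.

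The aim of this paper is to determine how far the principle extends. In Theorem~\ref{theo:closure} the power $|X|^p$ is replaced by a superlinear even convex function $\Phi$. The approximating densities may take the value $+\infty$, their coercivity may be much weaker than that of the limit, and their $\Gamma$-limits need not exist. For scalar problems and in the plane every such $\Phi$ is allowed. In general we require one of the conditions in Definition~\ref{def:growth}.

One would like to drop this last requirement, but that is impossible. For $n\ge4$, $m\ge2$ and $1<p\le q<\infty$ we find that the theorem holds for all $\Phi$ of $(p,q)$-growth and all Lipschitz domains if and only if
\begin{equation}\label{eq:range}
 \frac1q\ge\frac1p-\frac1{n-1}.
\end{equation}
The obstruction is a Lavrentiev gap for an autonomous convex integrand. Koch, Ruf and Sch\"affner \cite{KRS} excluded such gaps under \eqref{eq:range} and left open whether they can occur at all. Theorem~\ref{theo:gap} shows that they do, with or without boundary conditions, whenever $n\ge4$ and \eqref{eq:range} fails. We do not know whether the restriction on $\Phi$ is needed for $n=3$.

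Our main tool is a Lipschitz approximation theorem for sequences. It extends the decomposition lemma of Fonseca, M\"uller and Pedregal \cite{FMP}, and its version for reflexive Orlicz spaces in \cite{KZ}, to anisotropic and non-doubling growth. The proof draws on the truncation method of \cite{AF}, on M\"uller's sharp truncation theorem \cite{Mu99}, and on cut-off functions adapted to good slices as in \cite{BC,RS,KRS}. The use of radial truncations in the target for nonconvex problems was suggested in \cite{RS}; see also \cite{APS}.

Section~\ref{sec:closure} contains the closure theorem, the approximation theorem and the counterexamples. Section~\ref{sec:general} treats commutability, $\Gamma$-compactness and homogenization. Earlier homogenization theorems under convex growth assume $p$-coercivity with $p>n$ \cite{AM,DG}, a doubling condition \cite{BD,APS}, or convexity of the density \cite{RS}. We need none of these. On the other hand, some of those works allow infinite or $x$-dependent growth functions, which we do not. In Section~\ref{sec:elasticity} we turn to elasticity. There the coercivity of order $p>1$ at infinity, used for linearization in \cite{ADD,ABK}, is lowered to linear growth, which is optimal. The results we quote are stated in the appendix.

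\section{A $\Gamma$-closure result under convex growth}\label{sec:closure}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\eps$ runs through a null sequence, $j\in\N\cup\{\infty\}$, and $\Gamma$-limits are taken in $L^1(\Omega;\R^m)$. For Borel functions $f^{(j)}_\eps:\Omega\times\M mn\to[0,\infty]$ we set
\[ F^{(j)}_\eps(u):=\int_\Omega f^{(j)}_\eps(x,\nabla u)\,dx \quad\text{for } u\in D, \]
and $F^{(j)}_\eps(u):=\infty$ otherwise. Here $D$ is any class with $W^{1,\infty}\subset D\subset W^{1,1}$, and it may depend on $j$ and $\eps$. Densities that are only uniformly bounded from below are covered by adding a constant. We write
\[ F^{(j)}_-:=\Gliminf_{\eps\to0}F^{(j)}_\eps,\qquad F^{(j)}_+:=\Glimsup_{\eps\to0}F^{(j)}_\eps . \]

\subsection{$\Gamma$-closure for asymptotically coercive functionals}

\begin{definition}\label{def:growth}
A growth function is an even convex function $\Phi:\M mn\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(X)/|X|\to\infty$ as $|X|\to\infty$. It is admissible if one of the following holds, with constants $c,C>0$.
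\begin{itemize}
\item[(A1)] $\Phi(QX)=\Phi(X)$ for all $Q\in{\rm O}(m)$. This is automatic for $m=1$.
\item[(A2)] $n\le2$, or $\Phi(X)\ge c|X|^p-C$ for some $p>n-1$.
\item[(A3)] $n\ge3$ and $c|X|^p-C\le\Phi(X)\le C(1+|X|^q)$, where $1<p\le q<\infty$ satisfy \eqref{eq:range}.
\end{itemize}
\end{definition}

For instance, (A1) covers $|X|\log(1+|X|)$, $e^{|X|}-1$, and $\sum_i\varphi_i(|Xe_i|)$ with arbitrary superlinear Young functions $\varphi_i$. We put
\[ \Phi^+(t):=\max_{|X|\le t}\Phi(X),\qquad \mathcal K_C:=\Big\{G\in L^1(\Omega;\M mn):\int_\Omega\Phi(G)\,dx\le C\Big\}. \]

\begin{definition}\label{def:families}
Let the $f^{(\infty)}_\eps$ be finite.
\begin{itemize}
\item[(i)] As in \cite{JS}, the families are equivalent if $\lim_{j\to\infty}\limsup_{\eps\to0}d_R(j,\eps)=0$ for all $R$, where
\[ d_R(j,\eps):=\int_\Omega\sup_{|X|\le R}|f^{(j)}_\eps(x,X)-f^{(\infty)}_\eps(x,X)|\,dx. \]
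\item[(ii)] They are asymptotically $\Phi$-coercive if for every $E$ there is a $C$ such that
\[ \Delta(j,\eps):=\sup\big\{\dist_{L^1}(\nabla u,\mathcal K_C):\|u\|_{L^1}+F^{(j)}_\eps(u)\le E\big\} \]
satisfies $\lim_{j\to\infty}\limsup_{\eps\to0}\Delta(j,\eps)=0$ and $\limsup_{\eps\to0}\Delta(\infty,\eps)=0$. Here $\sup\emptyset=0$.
\end{itemize}
\end{definition}

\begin{theo}[$\Gamma$-closure]\label{theo:closure}
Let $\Phi$ be admissible and $f^{(\infty)}_\eps\le\beta(1+\Phi)$. Suppose that the families are equivalent and asymptotically $\Phi$-coercive. Then, for either sign,
\[ F^{(\infty)}_\pm=\Glim_{j\to\infty}F^{(j)}_\pm,\qquad\text{and}\qquad F^{(\infty)}_\pm(u)=\lim_{j\to\infty}F^{(j)}_\pm(u)\quad\text{for }u\in W^{1,\infty}. \]
In particular, if $F^{(j)}_\eps$ $\Gamma$-converges as $\eps\to0$ for each $j<\infty$, then so does $F^{(\infty)}_\eps$. If also $f^{(j)}_\eps\le\beta(1+\Phi)$ for all $j$, then $F^{(j)}_-\to F^{(\infty)}_-$ pointwise on $L^1$.
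\end{theo}

For $u_0\in W^{1,\infty}(\Omega;\R^m)$, let $\bar F$ be equal to $F$ on $u_0+W^{1,1}_0$ and to $\infty$ elsewhere.

\begin{theo}[Boundary values]\label{theo:bv}
Under the assumptions of Theorem~\ref{theo:closure},
\[ \Glim_{j\to\infty}\Big(\Gliminf_{\eps\to0}\bar F^{(j)}_\eps\Big)=\Gliminf_{\eps\to0}\bar F^{(\infty)}_\eps=\overline{F^{(\infty)}_-}, \]
and likewise for the upper $\Gamma$-limits.
\end{theo}

\begin{prop}\label{prop:criteria}
Equivalent families are asymptotically $\Phi$-coercive in each of the following cases, where $\alpha>0$.
\begin{itemize}
\item[(a)] $F^{(j)}_\eps(u)\ge\alpha\int_\Omega\Phi(\nabla u)\,dx-\gamma(\|u\|_{L^1})$ for all $j$ and $\eps$, with an increasing function $\gamma$.
\item[(b)] $f^{(\infty)}_\eps\ge\alpha\Phi-\beta$, and $f^{(j)}_\eps(x,X)\ge\theta(|X|)-\beta$ for some $\theta\ge0$ with $\theta(t)/t\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
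Case (a) is clear. In case (b) let $F^{(j)}_\eps(u)\le E$ and $G=\one_{\{|\nabla u|\le R\}}\nabla u$. Then
\[ \alpha\int_\Omega\Phi(G)\,dx\le E+d_R(j,\eps)+\beta|\Omega|,\qquad \|\nabla u-G\|_{L^1}\le(E+\beta|\Omega|)\sup_{t>R}\frac t{\theta(t)}. \]
Take $C=(E+1+\beta|\Omega|)/\alpha$ and let $R$ be large.
\end{proof}

\begin{remark}\label{rem:JS}
Let $\Phi=|X|^p$ and $D=W^{1,p}$. The $p$-G{\aa}rding inequality of \cite{JS} implies (a), because $\|u\|_{L^p}\le\kappa\|\nabla u\|_{L^p}+C_\kappa\|u\|_{L^1}$ for all $\kappa>0$. It also makes the $\Gamma$-limits in $L^1$ and in $L^p$ agree. Thus, on Lipschitz domains, Theorem~\ref{theo:closure} contains \cite[Theorem~2.7]{JS}.
\end{remark}

The proofs rest on the next theorem. We call $(u_k)\subset W^{1,1}$ \emph{almost $\Phi$-bounded} if $\dist_{L^1}(\nabla u_k,\mathcal K_C)\to0$ for some $C$. The cost of replacing $u$ by $v$ is measured by
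\[ \E(v,u):=\int_{\{v\ne u\}}\big(1+\Phi(\nabla v)\big)\,dx. \]

\begin{theo}[Lipschitz modifications]\label{theo:lip}
Let $\Phi$ be admissible, and let $(u_k)$ be almost $\Phi$-bounded with $u_k\to u$ in $L^1$. Then $u_k\rightharpoonup u$ in $W^{1,1}$ and $\Phi(\nabla u)\in L^1$. For every $\eta>0$ there are $\hat u\in W^{1,\infty}$ and a sequence $(v_k)$, bounded in $W^{1,\infty}$, such that $v_k=\hat u$ on $\partial\Omega$, $v_k\to\hat u$ uniformly, and
\[ \|\hat u-u\|_{W^{1,1}}+\E(\hat u,u)\le\eta,\qquad\limsup_{k\to\infty}\E(v_k,u_k)\le\eta. \]
If $u\in W^{1,\infty}$, one can take $\hat u=u$. If $u\in u_0+W^{1,1}_0$, one can take $\hat u=u_0$ on $\partial\Omega$.
\end{theo}

\begin{cor}[Decomposition lemma]\label{cor:decomp}
Along a subsequence there are Lipschitz maps $v_k\to u$ in $L^1$ such that $\E(v_k,u_k)\to0$ and $(\Phi(\nabla v_k))$ is equiintegrable.
\end{cor}

Both are proved in Section~\ref{sec:lip}.

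\begin{proof}[Proof of Theorem~\ref{theo:closure}]
Step 1: Upper bound. Let $F^{(\infty)}_+(u)<\infty$ and choose $u_\eps\to u$ with $\limsup_\eps F^{(\infty)}_\eps(u_\eps)=F^{(\infty)}_+(u)$. This sequence is almost $\Phi$-bounded. Take $\hat u$ and $v_\eps$ from Theorem~\ref{theo:lip}, with $|\nabla v_\eps|\le L$. As $\nabla v_\eps=\nabla u_\eps$ a.e.\ on $\{v_\eps=u_\eps\}$,
\[ F^{(j)}_\eps(v_\eps)\le F^{(\infty)}_\eps(v_\eps)+d_L(j,\eps)\le F^{(\infty)}_\eps(u_\eps)+\beta\E(v_\eps,u_\eps)+d_L(j,\eps). \]
Therefore
\begin{equation}\label{eq:upper}
 \limsup_{j\to\infty}F^{(j)}_+(\hat u)\le F^{(\infty)}_+(u)+\beta\eta,\qquad F^{(\infty)}_+(\hat u)\le F^{(\infty)}_+(u)+\beta\eta .
\end{equation}
Upper $\Gamma$-limits are lower semicontinuous, so $\eta\to0$ gives $\Glimsup_jF^{(j)}_+(u)\le F^{(\infty)}_+(u)$. For Lipschitz $u$ we take $\hat u=u$ and obtain the same bound for $\limsup_jF^{(j)}_+(u)$. For $F_-$ we argue along a subsequence of $\eps$ which realizes $F^{(\infty)}_-(u)$.

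Step 2: Lower bound. Let $u_j\to u$ with $\ell:=\liminf_jF^{(j)}_+(u_j)<\infty$, and choose sequences $u_{j,\eps}\to u_j$ realizing $F^{(j)}_+(u_j)$. Let $\Delta$ correspond to $E=\ell+\|u\|_{L^1}+1$. Let $j(\eps)\to\infty$ sufficiently slowly, through indices which realize $\ell$. Then $w_\eps:=u_{j(\eps),\eps}$ satisfies
\[ w_\eps\to u,\quad\limsup_{\eps\to0}F^{(j(\eps))}_\eps(w_\eps)\le\ell,\quad\Delta(j(\eps),\eps)\to0,\quad d_R(j(\eps),\eps)\to0\ \text{ for all }R. \]
So Theorem~\ref{theo:lip} applies to $(w_\eps)$. With $|\nabla v_\eps|\le L$ we get
\[ F^{(\infty)}_\eps(v_\eps)\le F^{(j(\eps))}_\eps(w_\eps)+d_L(j(\eps),\eps)+\beta\E(v_\eps,w_\eps). \]
Hence $F^{(\infty)}_+(\hat u)\le\ell+\beta\eta$, and $\eta\to0$ yields $F^{(\infty)}_+(u)\le\ell$. For $F_-$ the diagonal argument gives the same properties along a subsequence of $\eps$, which suffices.

Step 3: Pointwise convergence. Assume that $f^{(j)}_\eps\le\beta(1+\Phi)$ for all $j$, and let $u_k\to u$ with $F^{(\infty)}_{\eps_k}(u_k)\to F^{(\infty)}_-(u)<\infty$. For the maps $v_k$ of Corollary~\ref{cor:decomp},
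\[ F^{(j)}_{\eps_k}(v_k)\le F^{(\infty)}_{\eps_k}(u_k)+\beta\E(v_k,u_k)+d_R(j,\eps_k)+\beta\int_{\{|\nabla v_k|>R\}}\big(1+\Phi(\nabla v_k)\big)\,dx. \]
Letting $k$, $j$ and $R$ tend to infinity in this order gives $\limsup_jF^{(j)}_-(u)\le F^{(\infty)}_-(u)$. Step~2 gives the opposite inequality for the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bv}]
If $u\in u_0+W^{1,1}_0$, the maps $v_\eps$ in Step~1 can be chosen with boundary values $u_0$. This gives the upper bounds. For the lower bounds we use $\bar F\ge F$ and Step~2. The limit $u$ inherits the boundary values, since almost $\Phi$-bounded sequences converge weakly in $W^{1,1}$.
\end{proof}

\subsection{Construction of the Lipschitz modifications}\label{sec:lip}

We begin with four observations. First, convexity gives
\begin{equation}\label{eq:convex}
 \Phi(s(X+Y))\le\Phi(X)+\Phi^+\big(|Y|/(1-s)\big)\qquad\text{for }0<s<1.
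\end{equation}
Second, $\Phi$ is uniformly continuous on bounded sets. Hence, if $(Y_k)$ is bounded in $L^\infty$ and $\one_{A_k}(Y_k-H_k)\to0$ in measure, then
\begin{equation}\label{eq:star}
 \int_{A_k}\big(\Phi(Y_k)-\Phi(H_k)\big)_+\,dx\to0 .
\end{equation}

Third, call $(u_k)$ \emph{reduced} if $\nabla u_k=G_k+B_k$, where $(\Phi(G_k))$ is equiintegrable and $B_k\to0$ in $L^1$. We then write $\omega(\delta):=\sup_k\sup_{|A|\le\delta}\int_A\Phi(G_k)\,dx$. Every almost $\Phi$-bounded sequence has a reduced subsequence. Indeed, start with $G_k\in\mathcal K_C$. Along a subsequence, $\int\min\{\Phi(G_k),i\}$ converges for every $i\in\N$, to a limit $a_i$ with $a_i\uparrow a<\infty$. If $\Lambda_k\to\infty$ slowly, then $\int\min\{\Phi(G_k),\Lambda_k\}\to a$, so these integrands are equiintegrable. By superlinearity, the part of $G_k$ on $\{\Phi(G_k)>\Lambda_k\}$ can be moved into $B_k$.

Fourth, there are $r_0,c_0>0$ such that every set $A\subset\R^n$ of diameter at most $r_0$ admits a vector $\nu_A$, $|\nu_A|\le c_0$, with the following property for all $r\le r_0$:
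\[ B_r(x+r\nu_A)\subset\Omega\ \text{ for }x\in A\cap\Omega,\qquad B_r(x-r\nu_A)\cap\Omega=\emptyset\ \text{ for }x\in A\setminus\Omega. \]
We treat two cases at once. In the \emph{free case} we put $u_0=0$ and $\nu=\nu_A$, and associate with $u\in W^{1,1}(\Omega;\R^m)$ its compactly supported extension $b$ by local reflections. In the \emph{Dirichlet case} we put $\nu=-\nu_A$, and $b$ is $u-u_0$ extended by zero. With a standard mollifier $\rho$ let
\[ S_{r,A}g(x):=\int g(x+r\nu+r\xi)\rho(\xi)\,d\xi. \]
In both cases
\begin{equation}\label{eq:smooth}
 \nabla S_{r,A}b=S_{r,A}(\one_\Omega\nabla u)-S_{r,A}(\one_\Omega\nabla u_0)\quad\text{on }A\cap\Omega.
\end{equation}
In the Dirichlet case, moreover, $S_{r,A}b=0$ on $A\setminus\Omega$.

The main step is a version of Theorem~\ref{theo:lip} which loses a factor $s<1$ inside $\Phi$.

\begin{lemma}\label{lem:main}
Let $\Phi$ be admissible, let $(u_k)$ be reduced with $u_k\to u$ in $L^1$, and let $0<s<1$, $\eta>0$. There is a sequence $(y_k)$, bounded in $W^{1,\infty}$, with
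\[ \limsup_{k\to\infty}\int_{\{y_k\ne u_k\}}\big(1+\Phi(s\nabla y_k)\big)\,dx\le\eta. \]
If all $u_k$ lie in $u_0+W^{1,1}_0$, one can take $y_k=u_0$ on $\partial\Omega$.
\end{lemma}

By superlinearity $(G_k)$ is equiintegrable. Thus $G_k\rightharpoonup\nabla u$ in $L^1$, and $\Phi(\nabla u)\in L^1$ by lower semicontinuity.

\begin{proof}[Proof of Lemma~\ref{lem:main} under (A1)]
Step 1: Reduction to bounded maps. A matrix $Q$ of operator norm at most $1$ is a convex combination of orthogonal matrices, so $\Phi(QX)\le\Phi(X)$. Let $P_T:\R^m\to\R^m$ be a bounded, $1$-Lipschitz $C^1$ map which is the identity on $B_T$, where $T>\|u_0\|_\infty$. The sequence $P_T(u_k)$ is reduced, with $DP_T(u_k)G_k$ in place of $G_k$. Suppose that $(y_k)$ works for it. By \eqref{eq:star}, the set $\{y_k=P_T(u_k)\ne u_k\}\subset\{|u_k|>T\}$ contributes at most $C/T+\omega(C/T)$ to the upper limit. So we may assume that $|u_k|,|u_0|\le T$ for some $T$, and we write $P=P_T$.

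Step 2: Approximation up to the boundary. Let $(\psi_l)$ be a finite smooth partition of unity on $\overline\Omega$ with supports $A_l$ of diameter at most $r_0$. With $b$ associated with $u$, put $z_r:=u_0+\sum_l\psi_lS_{r,A_l}b$. These maps are Lipschitz and uniformly bounded on $\Omega$, and $z_r\to u$ in $L^1$. In the Dirichlet case $z_r=u_0$ on $\partial\Omega$. By \eqref{eq:smooth},
\[ |\nabla z_r-H_r|\le C,\qquad H_r:=\sum_l\psi_lS_{r,A_l}(\one_\Omega\nabla u), \]
with $C$ independent of $r$. By Jensen's inequality, $(\Phi(H_r))_r$ is equiintegrable.

Step 3: Truncation in the interior. Let $\tau=s^{-1/3}$. Take $\psi,\chi\in C^\infty_c(\Omega;[0,1])$ with $\chi=1$ on the support of $\psi$. Let $K=\{\Phi\le\lambda\}$, with gauge $|\cdot|_K$. For large $\lambda$ we have $|u_k\otimes\nabla\chi|_K\le\tau-1$. Since $\Phi(X)\ge\lambda|X|_K$ for $X\notin K$,
\[ \big(|\nabla(\chi u_k)|_{\tau K}-1\big)_+\le\lambda^{-1}\Phi(G_k)\one_{\{\Phi(G_k)>\lambda\}}+|B_k|_K\quad\text{on }\Omega. \]
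Apply Lemma~\ref{lem:uniform} to $\chi u_k$ and $\tau K$. We get Lipschitz maps $w_k$ with $\Phi(\tau^{-2}\nabla w_k)\le\lambda$, such that $N_k:=\{w_k\ne\chi u_k\}\cap\Omega$ satisfies
\begin{equation}\label{eq:Nk}
 \limsup_{k\to\infty}\lambda|N_k|\le C_\tau\sup_k\int_{\{\Phi(G_k)>\lambda\}}\Phi(G_k)\,dx .
\end{equation}
Since $C_\tau$ does not depend on $\lambda$, the right-hand side tends to $0$ as $\lambda\to\infty$.

Step 4: Gluing. The maps $y_k:=\psi P(w_k)+(1-\psi)z_r$ are bounded in $W^{1,\infty}$. They agree with $u_k$ outside $\Sigma\cup N_k$, where $\Sigma:=\Omega\cap\{\psi<1\}$. By \eqref{eq:convex} with $\tau^{-1}$ in place of $s$,
\[ \Phi(s\nabla y_k)\le\psi\Phi(\tau^{-2}\nabla w_k)+(1-\psi)\Phi(H_r)+\Phi^+\big(C+C|P(w_k)-z_r||\nabla\psi|\big), \]
where $C$ does not depend on $\psi$, $r$, $\lambda$ or $k$. On $\{\psi>0\}\setminus N_k$ we have $P(w_k)=w_k=u_k$. Using \eqref{eq:star} on this set, we bound the integral of $1+\Phi(s\nabla y_k)$ over $\Sigma\cup N_k$ by
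\[ \omega(|\Sigma|)+\int_\Sigma\Phi(H_r)\,dx+\big(1+\Phi^+(2C)\big)|\Sigma|+C_\psi\big|\{|u_k-z_r||\nabla\psi|>1\}\big|+(\lambda+C_\psi)|N_k|+o(1) \]
as $k\to\infty$, with $C_\psi$ independent of $r$, $\lambda$ and $k$. First choose $\psi$ so that the first three terms are small for all $r$. Then choose $r$ small. Finally choose $\lambda$ large, using \eqref{eq:Nk}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} under (A2) or (A3)]
Step 1: Preparation. Let $b_k$ be associated with $u_k$. We may assume that
\begin{equation}\label{eq:theta}
 \sup_k\int_{\R^n}\theta(|\nabla b_k|)\,dx<\infty,
\end{equation}
where $\theta(t)=t^p$ if $n\ge3$, and $\theta$ is some increasing, convex, superlinear function with $\theta(0)=0$ if $n\le2$. For $n\le2$ this is the theorem of de la Vall\'ee Poussin, as $(\nabla b_k)$ is equiintegrable.

For $n\ge3$ we apply the case already proved to the growth function $|X|^p$, with $s=\frac12$ and $\eta=1/i$. A diagonal argument and \eqref{eq:star} give maps $\tilde u_k$, bounded in $W^{1,p}$, with $|\{\tilde u_k\ne u_k\}|\to0$. They form a reduced sequence, with $\one_{\{\tilde u_k=u_k\}}G_k$ in place of $G_k$. The assertion for $(\tilde u_k)$ implies the one for $(u_k)$.

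Step 2: Whitney cubes. We drop the index $k$. Let $O$ be the open set where the uncentred maximal function of $\theta(|\nabla b|)$ exceeds a large number $M$. Then $|O|\le C/M$. Constants $C$ will not depend on $k$, on $M$, or on the parameter $\vartheta$ below.

Decompose $O$ into Whitney cubes $Q$ of side $\ell_Q$ \cite[Chapter~VI]{St}, and put $Q^*=\frac98Q$ and $Q^{**}=\frac65Q$. The cubes $Q^{**}$ lie in $O$ and have bounded overlap. Write $Q'\sim Q$ if $Q'^*$ meets $Q^*$. There are boundedly many such $Q'$, and their sides are comparable to $\ell_Q$. The mean of $\theta(|\nabla b|)$ over any fixed dilate of $Q$ is at most $CM$. For large $M$, all $Q^*$ have diameter at most $r_0$.

Let $\vartheta>0$ be so small that the values of $S_Qg:=S_{\vartheta\ell_Q,Q^*}g$ on $Q^*$ depend only on the values of $g$ on $Q^{**}$. Set
\[ b_Q:=S_Qb,\qquad h_Q:=\ell_Q^{-1}\sum_{Q'\sim Q}|b_Q-b_{Q'}|. \]
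The usual estimates for mollifiers and Jensen's inequality give, for some $c=c(n)>0$,
\begin{equation}\label{eq:hQ}
 \sup_{Q^*}\big(|\nabla b_Q|+h_Q\big)\le C(M,\vartheta),\quad \fint_{Q^*}h_Q\le C(M)\vartheta,\quad \fint_{Q^*}\theta(c\,\ell_Q|\nabla h_Q|)\le CM .
\end{equation}
For $n\ge3$ we also have $\fint_{Q^*}h_Q^p\le CM\vartheta^p$.

Step 3: Good slices. In each coordinate direction $i$, the cube $Q^*$ overhangs $Q$ by two intervals of length $\ell_Q/16$. Fix $\kappa>0$. We claim that there are $\vartheta$, in a finite set independent of $k$, and sets $T_{Q,i}\subset\R$ filling at least half of each of these intervals, such that
\begin{equation}\label{eq:slices}
 \sum_{Q,i}\int_{Q^*\cap\{x_i\in T_{Q,i}\}}\Phi^+(\kappa h_Q)\,dx\le C_\kappa|O|,
\end{equation}
with $C_\kappa$ independent of $M$.

Assume (A2). By Chebyshev's inequality we can choose $T_{Q,i}$ so that the two mean value bounds in \eqref{eq:hQ} hold, with larger constants, on every slice $Q^*\cap\{x_i=t\}$, $t\in T_{Q,i}$. After rescaling to unit size, the restrictions of $h_Q$ to these slices have a modulus of continuity which does not depend on $Q$, $k$ or $\vartheta$. This is Morrey's inequality if $p>n-1$. It follows from the superlinearity of $\theta$ if $n=2$, and it is trivial if $n=1$. The means of these restrictions are at most $C(M)\vartheta$. Hence $h_Q\le1$ on the slices once $\vartheta$ is small in terms of $M$, and \eqref{eq:slices} follows.

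Assume (A3) and put $a_Q(\vartheta):=\fint_{Q^*}\big(h_Q^p+\ell_Q^p|\nabla h_Q|^p\big)\le CM$. Choose $T_{Q,i}$ so that the corresponding mean over each slice is at most $Ca_Q$. By \eqref{eq:range}, the Sobolev inequality in dimension $n-1$ bounds the mean of $h_Q^q$ over such a slice by
\[ Ca_Q^{q/p}\le CM^{q/p-1}a_Q. \]
Now $\nabla(b_Q-b_{Q'})$ is the convolution of $\nabla b$ with the $\vartheta\ell_Q$-dilate of a kernel of mean zero. This kernel does not depend on $\vartheta$ and belongs to a fixed bounded subset of $C^\infty_c$. Apply Theorem~\ref{theo:LP} to the restriction of $\nabla b$ to a fixed dilate of $Q$. Together with H\"older's inequality for the sum, and $\min\{1,p/2\}\ge\frac12$, this gives
\[ \frac1N\sum_{l=N+1}^{2N}a_Q(2^{-l})\le CMN^{-1/2} \]
for large $N$. So one of these $N$ values $\vartheta=2^{-l}$ satisfies $\sum_Q|Q|a_Q(\vartheta)\le CMN^{-1/2}|O|$. Taking $N\ge M^{2q/p}$ and using $\Phi^+(t)\le C(1+t^q)$, we obtain \eqref{eq:slices}.

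Step 4: Gluing. Let $\varphi_Q(x)=\prod_i\varphi_{Q,i}(x_i)$ take values in $[0,1]$, equal $1$ on $Q$ and vanish outside $Q^*$, where $|\varphi_{Q,i}'|\le32\ell_Q^{-1}\one_{T_{Q,i}}$. Put
\[ \psi_Q:=\varphi_Q\Big/\sum_{Q'}\varphi_{Q'},\qquad w:=b+\sum_Q\psi_Q(b_Q-b),\qquad y:=u_0+w. \]
The series converges in $W^{1,1}(\R^n)$, since the norm of its general term is at most $C\int_{Q^{**}}|\nabla b|$. Outside $O$ we have $w=b$ and $\theta(|\nabla w|)\le M$ a.e. On $O$,
\[ \nabla w=\sum_Q\psi_Q\nabla b_Q+Z,\qquad Z=\frac{\sum_Q(b_Q-w)\otimes\nabla\varphi_Q}{\sum_Q\varphi_Q},\qquad |Z|\le C\sum_{Q,i}h_Q\one_{Q^*\cap\{x_i\in T_{Q,i}\}}. \]
By \eqref{eq:hQ}, $y$ is bounded in $W^{1,\infty}(\Omega)$ uniformly in $k$. In the Dirichlet case $w$ vanishes outside $\Omega$, so $y=u_0$ on $\partial\Omega$.

By \eqref{eq:smooth}, on $O\cap\Omega$ we have $\nabla y=H+B'+Z'$, where
\[ H=\sum_Q\psi_QS_Q(\one_\Omega G),\qquad\|B'\|_{L^1}\le C\|B\|_{L^1},\qquad|Z'|\le|Z|+2\|\nabla u_0\|_\infty. \]
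Jensen's inequality gives $\int\Phi(H)\le\sum_Q\int_{Q^{**}\cap\Omega}\Phi(G)\le C\omega(|O|)$. We discard $B'$ by \eqref{eq:star}. Then we apply \eqref{eq:convex} and \eqref{eq:slices}, with $\kappa$ depending only on $n$ and $s$, and find
\[ \limsup_{k\to\infty}\int_{O\cap\Omega}\big(1+\Phi(s\nabla y)\big)\,dx\le C\omega(C/M)+C/M. \]
As $\{y\ne u_k\}\subset O$, it remains to take $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lip}]
The weak convergence and $\Phi(\nabla u)\in L^1$ follow by passing to reduced subsequences.

Step 1: Removing the factor $s$. Let $(u_k)$ be reduced and $\eta'>0$. Apply Lemma~\ref{lem:main} with $\frac12$ and $\eta'$, obtaining $y_k'$ with $|\nabla y_k'|\le L'$. Choose $s$ with $(1-s)\Phi^+(2L')|\Omega|\le\eta'$, and apply the lemma with $s$ and $\eta'$, obtaining $y_k$. By convexity, $\tilde v_k:=s^2y_k+(1-s^2)y_k'$ satisfies
\[ \Phi(\nabla\tilde v_k)\le\Phi(s\nabla y_k)+(1-s)\Phi^+(2L'). \]
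We integrate over $\{y_k\ne u_k\}$ and over $\{y_k=u_k\ne y_k'\}$, using \eqref{eq:star} on the second set. This gives $\limsup_k\E(\tilde v_k,u_k)\le3\eta'+\omega(2\eta')$, which is as small as we please. Common boundary values of the $u_k$ are preserved.

Step 2: The whole sequence. For every $\eta'>0$ there is an $L$ such that, for all large $k$, some $\tilde v_k$ satisfies $\|\tilde v_k\|_{W^{1,\infty}}\le L$ and $\E(\tilde v_k,u_k)\le\eta'$. Otherwise we find $k_1<k_2<\dots$ such that this fails for $k=k_i$ and $L=i$. That contradicts Step~1 for a reduced subsequence of $(u_{k_i})$.

Step 3: Prescribing the limit. Step~1 for the constant sequence $u$ gives a Lipschitz map $\hat u$ with $\E(\hat u,u)$ arbitrarily small, and with boundary values $u_0$ if $u$ has them. If $u$ is Lipschitz, we take $\hat u=u$. Since $|X|\le C(1+\Phi(X))$ and $\hat u=u$ on most of $\Omega$, Poincar\'e's inequality makes $\|\hat u-u\|_{W^{1,1}}$ small as well. Fix $\hat u$ with $\|\hat u-u\|_{W^{1,1}}+\E(\hat u,u)\le\eta/2$. Take $\tilde v_k$ from Step~2 with $\eta'\big(2+\Phi^+(\|\nabla\hat u\|_\infty)\big)\le\eta/2$, and put $g_k=\tilde v_k-\hat u$.

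Choose $\gamma_k\to0$ with $|\{|u_k-u|>\gamma_k\}|\to0$, and integers $n_k\to\infty$ with $2^{n_k}\gamma_k\to0$. One of the numbers $\delta_k=2^i\gamma_k$, $0\le i<n_k$, satisfies $|\{\delta_k<|g_k|<2\delta_k\}|\le|\Omega|/n_k$. Define
\[ v_k:=\hat u+\min\Big\{1,\frac{\dist(\cdot,\partial\Omega)}{\delta_k}\Big\}\,\min\Big\{1,\Big(2-\frac{|g_k|}{\delta_k}\Big)_+\Big\}\,g_k. \]
This sequence is bounded in $W^{1,\infty}$, equals $\hat u$ on $\partial\Omega$, and tends to $\hat u$ uniformly. Outside a set whose measure tends to $0$, we have $|u_k-u|\le\delta_k$ and one of two alternatives. Either $v_k=\tilde v_k$, or $v_k=\hat u$ and $|g_k|\ge2\delta_k$. In the second case $\hat u\ne u$ or $\tilde v_k\ne u_k$. Hence
\[ \limsup_{k\to\infty}\E(v_k,u_k)\le\eta'+\E(\hat u,u)+\big(1+\Phi^+(\|\nabla\hat u\|_\infty)\big)\eta'\le\eta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decomp}]
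Pass to a reduced subsequence and apply the theorem with $\eta=1/i$. By \eqref{eq:star}, a diagonal choice gives $v_k\to u$, $\E(v_k,u_k)\to0$ and $\int_\Omega(\Phi(\nabla v_k)-\Phi(G_k))_+\,dx\to0$.
\end{proof}

\subsection{Optimality of the growth assumptions}

Our counterexamples live on a solid torus whose cross-section is a cone that turns as one goes around the torus. The idea of obstructing approximation by such a twist comes from several complex variables; compare the worm domain \cite{DF} and Barrett's example \cite{Ba}.

\begin{theo}[Lavrentiev gap]\label{theo:gap}
Let $n\ge4$, $1<p\le q<\infty$ and $\frac1q<\frac1p-\frac1{n-1}$. In each of the following cases there are a bounded Lipschitz domain $\Omega\subset\R^n$ and a growth function with $|X|^p\le\Phi(X)\le C(1+|X|^q)$ which have the stated property.
\begin{itemize}
\item[(i)] For $m\ge2$, there are $u\in W^{1,p}$ and $c>0$ such that
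\[ \int_\Omega\Phi(\nabla u)\,dx+c\le\liminf_{k\to\infty}\int_\Omega\Phi(\nabla v_k)\,dx,\qquad\int_\Omega\Phi(\nabla u)\,dx<\infty, \]
whenever $v_k\in W^{1,q}$ and $v_k\to u$ in $L^1$.
\item[(ii)] For $m=2n-2$, there is $\sigma\in W^{1,p}_0$ with $\Phi(\nabla\sigma)\in L^1$ such that $\int_\Omega\Phi(\nabla v_k)\,dx\to\infty$ whenever $v_k\in W^{1,q}_0$ and $v_k\to\sigma$ in $L^1$.
\end{itemize}
\end{theo}

\begin{proof}
Step 1: The construction. Let $\gamma>0$ be rational and choose $N\in\N$ with $N\gamma\in\N$. Write $x=(t,z,y)\in\C\times\C\times\R^{n-4}$. On $\{t\ne0\}$ we use the smooth coordinates
\[ \phi=\arg t\in\R/2\pi\mathbb Z,\qquad\xi=(\zeta,|t|-1,y)\in\R^{n-1},\qquad\text{where }\zeta=e^{-iN\phi}z. \]
Let $\Omega:=\{|\xi|<\frac12,\ \operatorname{Re}\zeta>\frac12|\xi|\}$. In these coordinates $\Omega$ is the product of a circle and a bounded convex set, so it is a Lipschitz domain. Note that $|\xi|^{-a}\in L^r(\Omega)$ if $ar<n-1$. With the principal branch of $\zeta^\gamma$ put
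\[ g:=e^{iN\gamma\phi}\zeta^\gamma,\qquad u:=1/g. \]
These functions are smooth and single-valued on $\Omega$. Locally they are branches of $z^{\pm\gamma}$, so $dg$ and $du$ are multiples of $dz$.

Take a smooth $(n-2)$-form on $S^{n-2}$ with integral $1$ and compact support in the cap $\{\operatorname{Re}\zeta>\frac12\}$. Let $\varpi$ be its pull-back under $\xi/|\xi|$, so that $d\varpi=0$. Let $\chi=\chi(|\xi|)$ be smooth, equal to $1$ for $|\xi|\le\frac18$ and to $0$ for $|\xi|\ge\frac14$. Define a vector field $\sigma:\Omega\to\C^n$ by
\[ \iota_\sigma dx=\chi\,dg\wedge\varpi. \]
Then $dz(\sigma)=0$, since $dz\wedge dg=0$. Also $\Div\sigma\,dx=d\chi\wedge dg\wedge\varpi$, so $\Div\sigma\in C^\infty_c(\Omega)$. By homogeneity,
\[ |u|+|\xi||\nabla u|\le C|\xi|^{-\gamma},\qquad|\sigma|+|\xi||\nabla\sigma|\le C|\xi|^{\gamma+1-n}. \]
We have $u\,dg=iN\gamma\,d\phi+\gamma\,d\zeta/\zeta$, and an $n$-form in the variables $\xi$ alone vanishes. Hence
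\begin{equation}\label{eq:period}
 \int_\Omega u\Div\sigma\,dx=iN\gamma\int_\Omega d\chi\wedge d\phi\wedge\varpi=\pm2\pi iN\gamma\ne0 .
\end{equation}

Step 2: Proof of (i). It suffices to treat $m=2$; further rows are added to $\Phi$ through the term $|X|^p$ only. Choose $\gamma$ with $\frac{n-1}q<\gamma<\frac{n-1}p-1$. Then $u\in W^{1,p}$ and $\sigma\in L^{q'}$. Identify $\M2n$ with the real-linear maps $\R^n\to\C$, and put
\[ \mathcal L:=\C\,dz,\qquad\Phi(X):=|X|^p+\dist^q(X,\mathcal L). \]
Then $\Phi(\nabla u)=|\nabla u|^p$. For $v\in C^\infty(\overline\Omega;\C)$ we integrate by parts over $\Omega\cap\{|\xi|>r\}$. The only boundary term is $\int_{\{|\xi|=r\}}v\,dg\wedge\varpi=O(r^\gamma)$. Letting $r\to0$ and using $dz(\sigma)=0$, we get
\[ \Big|\int_\Omega v\Div\sigma\,dx\Big|=\Big|\int_\Omega dv(\sigma)\,dx\Big|\le C\|\sigma\|_{L^{q'}}\|\dist(\nabla v,\mathcal L)\|_{L^q}. \]
By density this holds for all $v\in W^{1,q}$. If $v_k\to u$ in $L^1$, then \eqref{eq:period} shows that $\|\dist(\nabla v_k,\mathcal L)\|_{L^q}^q$ has lower limit at least some fixed $c>0$. Since $\int|\nabla v|^p$ is lower semicontinuous, (i) follows.

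Step 3: Proof of (ii). Now choose $\gamma$ with $n-\frac{n-1}p<\gamma<(n-1)(1-\frac1q)$. Then $u\in L^{q'}$ and $|\nabla\sigma|+|\sigma|/|\xi|\in L^p$. Cutting off near $\xi=0$ shows that $\sigma\in W^{1,p}_0(\Omega;\mathcal H)$, where $\mathcal H:=\{a\in\C^n:dz(a)=0\}\cong\R^{2n-2}$. For linear maps $X:\R^n\to\mathcal H\subset\C^n$ let
\[ \Phi(X):=|X|^p+|\tr X|^q. \]
Then $\Phi(\nabla\sigma)\in L^1$. For $v\in C^\infty_c(\Omega;\mathcal H)$ we have $\int u\Div v=-\int du(v)=0$, and by density $\int u\Div v=0$ for all $v\in W^{1,q}_0(\Omega;\mathcal H)$. Suppose such maps $v_k$ converge to $\sigma$ with bounded energy. Then $\Div v_k\rightharpoonup\Div\sigma$ in $L^q$, which contradicts \eqref{eq:period}.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $n\ge4$, $m\ge2$ and $1<p\le q<\infty$. The conclusion of Theorem~\ref{theo:closure} holds for all Lipschitz domains and all growth functions with $c|X|^p-C\le\Phi(X)\le C(1+|X|^q)$ if and only if \eqref{eq:range} holds.
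\end{cor}

\begin{proof}
Sufficiency is case (A3). If \eqref{eq:range} fails, take $\Omega$, $\Phi$ and $u$ from Theorem~\ref{theo:gap}(i), $D=W^{1,1}$, and
\[ f^{(\infty)}_\eps=\Phi,\qquad f^{(j)}_\eps(X)=\Phi(X)+|X|^q\one_{\{|X|>j\}}. \]
These families are equivalent and satisfy Proposition~\ref{prop:criteria}(a). For $j<\infty$ the functionals are finite only on $W^{1,q}$. Hence $\Gliminf_jF^{(j)}_\pm(u)\ge F^{(\infty)}_\pm(u)+c$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Read with the growth function $|X|^p$, this example shows that the upper bound on $f^{(\infty)}_\eps$ cannot be omitted. So the removal of upper bounds proposed in \cite[Remark~2.8]{JS} is valid for $j<\infty$, but not for all indices at once. The example leaves open whether admissibility is needed when all $f^{(j)}_\eps$ obey the upper bound $\beta(1+\Phi)$.

\item Superlinearity cannot be weakened either. Let $X_0$ have rank one and let $g\ge0$ be convex with $g(0)=0$. Put $f^{(\infty)}=g$, and let $f^{(j)}$ agree with $g$ except that $f^{(j)}(jX_0)=Kj$. At the affine map with gradient $tX_0$, laminates with gradients $0$ and $jX_0$ give $\lsc F^{(j)}\le Kt|\Omega|$ for $j\ge t$. But $\lsc F^{(\infty)}=g(tX_0)|\Omega|$ there. So closure fails if $g(tX_0)>Kt$ for some $t>0$. With $g=\Phi$ we see that no linear function can replace $\theta$ in Proposition~\ref{prop:criteria}(b).

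Next let $\Psi$ be finite, convex, ${\rm O}(m)$-invariant and positive except for $\Psi(0)=0$, but not superlinear. Then $\Psi(tX)/t$ is bounded for some $X\ne0$. Keeping only one row of $X$, we find a rank-one $X_0$ with $\Psi(tX_0)/t\uparrow K\in(0,\infty)$. For $g=2\Psi$ and large $j$, all densities lie between $\Psi$ and $2\Psi$, and closure fails. Among such invariant functions, superlinearity is therefore necessary and sufficient.
\end{enumerate}
\end{remark}

\section{General applications}\label{sec:general}

\subsection{Commutability of $\Gamma$-limits}

The following statement corresponds to \cite[Theorems~3.3 and~3.4]{JS}.

\begin{theo}[Commutability and simultaneous limits]\label{theo:commute}
Let the assumptions of Theorem~\ref{theo:closure} hold with $\sup_\eps$ in place of $\limsup_{\eps\to0}$ in Definition~\ref{def:families}. Suppose that $F_0:=\Glim_{\eps}F^{(\infty)}_\eps$ exists. Then $\Glim_jF^{(j)}_\eps=\lsc F^{(\infty)}_\eps$ for each $\eps$, and
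\[ \Glim_{\eps\to0}\Big(\Glim_{j\to\infty}F^{(j)}_\eps\Big)=\Glim_{j\to\infty}F^{(j)}_\pm=\Glim_{k\to\infty}F^{(j_k)}_{\eps_k}=F_0 \]
for all $j_k\to\infty$ and $\eps_k\to0$. The same holds with boundary values.
\end{theo}

\begin{proof}
We apply Theorem~\ref{theo:closure}, or Theorem~\ref{theo:bv}, three times: to the given families, to the constant families obtained by freezing $\eps$, and to the $j$-independent family $(F^{(j_k)}_{\eps_k})_k$ compared with $(F^{(\infty)}_{\eps_k})_k$. It remains to recall that passing to lower semicontinuous envelopes does not change $\Gamma$-limits.
\end{proof}

\subsection{Compactness and homogenization under convex growth}

Since Theorem~\ref{theo:closure} needs no common growth rate, it transfers results from quadratic growth to every admissible $\Phi$. We write $F_\eps(\cdot,U)$ for the functional on a subdomain $U$.

\begin{theo}\label{theo:hom}
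Let $\Phi$ be admissible, and let $f_\eps\ge0$ be Borel functions with $\alpha\Phi-\beta\le f_\eps\le\beta(1+\Phi)$.
\begin{itemize}
\item[(i)] There are a subsequence and a Carath\'eodory function $f_0$, with the same bounds, such that on every Lipschitz domain $U\subset\Omega$
\[ \Glim_{\eps\to0}F_\eps(u,U)=\int_Uf_0(x,\nabla u)\,dx\quad\text{for }u\in W^{1,1}(U;\R^m). \]
The $\Gamma$-limit is $\infty$ for all other $u$, and it does not depend on the class $D$.
\item[(ii)] If $f_\eps(x,X)=f(x/\eps,X)$ with $f$ periodic in $x$, then the whole family converges and
\[ f_0(X)=\lim_{T\to\infty}\inf\Big\{\fint_{(0,T)^n}f(x,X+\nabla\varphi)\,dx:\varphi\in W^{1,\infty}_0((0,T)^n;\R^m)\Big\}. \]
\end{itemize}
\end{theo}

\begin{proof}
Let $f^{(j)}_\eps=f_\eps$ for $|X|\le j$ and $f^{(j)}_\eps=|X|^2$ otherwise, with class $W^{1,2}$. For fixed $j$ these densities have standard quadratic growth. By Theorem~\ref{theo:standard} and a diagonal argument, along one subsequence $F^{(j)}_\eps(\cdot,U)$ $\Gamma$-converges for all $j$ and $U$, with quasiconvex limit densities $f^{(j)}_0$. Proposition~\ref{prop:criteria}(b) and Theorem~\ref{theo:closure} show that $F_0(\cdot,U):=\Glim_\eps F_\eps(\cdot,U)$ exists, for any class $D$, and that
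\[ F_0(u,U)=\lim_{j\to\infty}\int_Uf^{(j)}_0(x,\nabla u)\,dx\qquad\text{for }u\in W^{1,\infty}. \]
We have $0\le f^{(j)}_0(x,X)\le\beta(1+\Phi(X))$ for $|X|\le j$. By quasiconvexity, the $f^{(j)}_0$ are therefore equi-Lipschitz on each bounded set of matrices for large $j$. Testing with affine maps, we see that $f^{(j)}_0(\cdot,X)$ converges weakly$^*$ in $L^\infty$ to $f_0(\cdot,X)$, for a Carath\'eodory function $f_0$. This function satisfies the stated bounds, the lower one by lower semicontinuity of $\int\Phi(\nabla u)$. Uniform approximation of $\nabla u$ by simple functions gives $F_0(u,U)=\int_Uf_0(x,\nabla u)\,dx$ for Lipschitz $u$.

If $F_0(u,U)<\infty$, then $u\in W^{1,1}$ and $\Phi(\nabla u)\in L^1$ by Theorem~\ref{theo:lip}. So it remains to consider such $u$. The maps $\hat u$ of that theorem tend to $u$ in $W^{1,1}$, with $\E(\hat u,u)\to0$, as $\eta\to0$. Lower semicontinuity of $F_0$ gives $F_0(u,U)\le\int_Uf_0(x,\nabla u)\,dx$. The second inequality in \eqref{eq:upper} and Fatou's lemma give the converse.

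In case (ii), Theorem~\ref{theo:standard} shows that no subsequence is needed and that the $f^{(j)}_0$ do not depend on $x$. Hence $f_0=\lim_jf^{(j)}_0$ is quasiconvex. Apply Theorem~\ref{theo:bv} on the unit cube with $u_0(x)=Xx$ and $D=W^{1,\infty}$. The functionals are equicoercive, so their infima converge to the minimum of $\bar F_0$. By Theorem~\ref{theo:lip} this minimum can be approached by Lipschitz maps, so it equals $f_0(X)$. Rescaling gives the formula.
\end{proof}

The proof of (ii) uses only that the truncated densities are homogenizable. It therefore applies also to stationary ergodic densities; see \cite{MM} and \cite[Remark~4.5]{JS}.

\section{Applications in elasticity theory}\label{sec:elasticity}

Let $1<p<\infty$, and let $W_\delta:\R^n\times\M nn\to[0,\infty]$ and $V:\R^n\times\M nn\to[0,\infty)$ be Borel functions. With $d(X):=\dist(X,{\rm SO}(n))$ we assume
\begin{gather}
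 W_\delta(x,X)\ge c\min\{d(X)^p,d(X)\}-C\delta^p,\label{eq:W}\\
 c|X_{\rm sym}|^p-C\le V(x,X)\le C(1+|X|^p),\label{eq:V}\\
 \lim_{\delta\to0}\ \sup_{T>0}\fint_{(-T,T)^n}\sup_{|X|\le R}\big|\delta^{-p}W_\delta(x,I+\delta X)-V(x,X)\big|\,dx=0\quad\text{for all }R.\label{eq:WV}
\end{gather}
For frame indifferent energies, \eqref{eq:WV} follows from assumption (ii) of \cite[Theorem~4.4]{JS}, as shown in the proof of that theorem. Condition \eqref{eq:W} allows several wells at distance $O(\delta)$ from ${\rm SO}(n)$. No global upper bound is imposed, so $W_\delta$ may blow up as $\det X\downarrow0$ and be infinite for $\det X\le0$. We consider
\[ \I_{\eps,\delta}(u):=\frac1{\delta^p}\int_\Omega W_\delta\Big(\frac x\eps,I+\delta\nabla u\Big)\,dx,\qquad\I_{\eps,0}(u):=\int_\Omega V\Big(\frac x\eps,\nabla u\Big)\,dx \]
on $W^{1,1}$ and on $W^{1,p}$, respectively.

\begin{theo}[Homogenization and geometric linearization]\label{theo:elast}
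Assume \eqref{eq:W}--\eqref{eq:WV}. If $\I^{\rm hom}_0:=\Glim_{\eps}\I_{\eps,0}$ exists, then
\begin{align*}
 \I^{\rm hom}_0&=\Glim_{\delta\to0}\Big(\Gliminf_{\eps\to0}\I_{\eps,\delta}\Big)=\Glim_{\delta\to0}\Big(\Glimsup_{\eps\to0}\I_{\eps,\delta}\Big)\\
 &=\Glim_{\eps\to0}\Big(\Glim_{\delta\to0}\I_{\eps,\delta}\Big)=\Glim_{k\to\infty}\I_{\eps_k,\delta_k}
\end{align*}
for all $\eps_k,\delta_k\to0$. The limit $\I^{\rm hom}_0$ exists, in particular, if $\Glim_\eps\I_{\eps,\delta}$ exists for every $\delta>0$. The same identities hold with Lipschitz boundary values. In that case every sequence with $\sup_k\bar\I_{\eps_k,\delta_k}(u_k)<\infty$ is weakly relatively compact in $W^{1,1}$.
\end{theo}

\begin{proof}
We use Theorems~\ref{theo:closure} and~\ref{theo:commute} with $\Phi=|X|^p$, along an arbitrary null sequence $\delta_j$. By \eqref{eq:WV} the families are equivalent, uniformly in $\eps$. For $\delta=0$, coercivity follows from \eqref{eq:V} and Korn's inequality.

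Let $\delta>0$, $\I_{\eps,\delta}(u)\le E$ and $y={\rm id}+\delta u$. By \eqref{eq:W},
\[ \int_\Omega\min\{d(\nabla y)^p,d(\nabla y)\}\,dx\le C\delta^p. \]
Put $\lambda=\sqrt n+1$. Where $|\nabla y|>\lambda$ we have $d(\nabla y)>1$ and $|\nabla y|\le\lambda d(\nabla y)$. So Theorem~\ref{theo:FJM}(i) gives $\tilde y$ with
\[ |\nabla\tilde y|\le C,\qquad|\{\tilde y\ne y\}|+\|\nabla\tilde y-\nabla y\|_{L^1}\le C\delta^p. \]
As $\nabla\tilde y$ is bounded, $\int_\Omega d(\nabla\tilde y)^p\,dx\le C\delta^p$. By Theorem~\ref{theo:FJM}(ii), the field $G:=(\nabla\tilde y-I)/\delta$ and some constant matrix $A$ satisfy
\[ \|G-A\|_{L^p}\le C,\qquad\|\nabla u-G\|_{L^1}\le C\delta^{p-1}. \]
Testing $\nabla u$ with a fixed function in $C^\infty_c(\Omega)$ of integral $1$ yields $|A|\le C(1+\|u\|_{L^1})$. This proves asymptotic coercivity, uniformly in $\eps$.

With boundary values, $\int\nabla u=\int\nabla u_0$ bounds $A$ directly. Sequences of bounded energy are then almost $\Phi$-bounded, and hence weakly relatively compact in $W^{1,1}$.
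\end{proof}

\begin{remark}
\begin{enumerate}
\item In contrast to \cite[Theorem~4.4]{JS}, the nonlinear energies need not be homogenizable. It suffices that the linearized ones are.
\item The maps used for the upper bounds are uniformly Lipschitz, so ${\rm id}+\delta v_\eps$ is injective for small $\delta$. The identities in the theorem therefore persist if only injective deformations are admitted.
\item Linear growth in \eqref{eq:W} is optimal. Let $W_\delta=g(d(\cdot))$, where $g(t)=t^p$ on $[0,1]$ and $g(t_i)/t_i\to0$ for some $t_i\to\infty$. Then \eqref{eq:WV} holds with $V=|X_{\rm sym}|^p$. Laminate $I$ and $I+t_ie_1\otimes e_1$, the latter with volume fraction $\delta/t_i$. This shows that $\lsc\I_{\eps,\delta}$ vanishes at $u(x)=x_1e_1$ for every $\delta>0$, whereas $\I^{\rm hom}_0(u)=|\Omega|$.
\end{enumerate}
\end{remark}

\appendix
\section{Appendix}

\subsection{Sharp truncation}

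\begin{theo}[M\"uller \cite{Mu99}]\label{theo:Mueller}
Let $K\subset\M mn$ be compact and convex, and let $w_k\in W^{1,1}_{\rm loc}(\R^n;\R^m)$ satisfy $\int_{\R^n}\dist(\nabla w_k,K)\,dx\to0$. Then there are Lipschitz maps $y_k$ with $\|\dist(\nabla y_k,K)\|_{L^\infty}\to0$ and $|\{y_k\ne w_k\}|\to0$.
\end{theo}

We need a form of this result whose constant does not depend on $K$.

\begin{lemma}\label{lem:uniform}
For $\tau>1$ there is a constant $C_\tau=C(\tau,m,n)$ with the following property. Let $K\subset\M mn$ be compact and convex, with $0$ in its interior, and let $QK=K$ for all $Q\in{\rm O}(m)$. Then for every $w\in W^{1,1}(\R^n;\R^m)$ there is a Lipschitz map $y$ with
\[ \nabla y\in\tau K\ \text{ a.e.},\qquad|\{y\ne w\}|\le C_\tau\int_{\R^n}\big(|\nabla w|_K-1\big)_+\,dx. \]
\end{lemma}

\begin{proof}
First fix any convex body $K$ with $0$ in its interior. Theorem~\ref{theo:Mueller} yields a $\delta_0>0$ such that $\int\dist(\nabla w,K)\le\delta_0$ implies the existence of $y$ with $\nabla y\in\tau K$ and $|\{y\ne w\}|\le1$. The scaling $w\mapsto rw(\cdot/r)$ turns this into $|\{y\ne w\}|\le\delta_0^{-1}\int\dist(\nabla w,K)$ for all $w$. This is the assertion with a constant depending on $K$.

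Now let $K$ be invariant and put $K^0=\{\xi\in\R^n:e_1\otimes\xi\in K\}$. If $X\in K$, then all rows of $X$ lie in $K^0$. If all rows of $X$ lie in $K^0$, then $X\in mK$. The assertion is invariant under linear changes of the variable $x$. By John's theorem we may thus assume $B_1\subset K^0\subset\overline{B_{\sqrt n}}$, and so $B_{1/m}\subset K\subset\overline{B_{\sqrt{mn}}}$. By Blaschke's selection theorem there are finitely many convex bodies $K_i$ such that each such $K$ satisfies $K\subset K_i\subset\sqrt\tau K$ for some $i$. Apply the first part to $K_i$ and $\sqrt\tau$.
\end{proof}

\subsection{Other auxiliary results}

\begin{theo}[Littlewood--Paley inequality, {\cite[Theorem~6.1.2]{Gr}}]\label{theo:LP}
Let $\Theta\in C^1(\R^n)$ have mean zero and satisfy $|\Theta|+|\nabla\Theta|\le B(1+|x|)^{-n-1}$. Put $\Theta_r=r^{-n}\Theta(\cdot/r)$. For $1<p<\infty$ and $\ell>0$,
\[ \Big\|\Big(\sum_{l\in\mathbb Z}|\Theta_{2^{-l}\ell}*g|^2\Big)^{1/2}\Big\|_{L^p}\le C(n,p)B\|g\|_{L^p}. \]
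\end{theo}

\begin{theo}[{\cite[Theorems~12.5 and~14.5]{BD}}]\label{theo:standard}
Let $f_\eps$ be Borel functions with $\alpha|X|^2-\beta\le f_\eps\le\beta(1+|X|^2)$. Along a subsequence, $F_\eps(\cdot,U)$ $\Gamma$-converges in $L^2$, for all Lipschitz domains $U\subset\Omega$, to an integral functional on $W^{1,2}$ whose density is a quasiconvex Carath\'eodory function. If $f_\eps=f(\cdot/\eps,\cdot)$ with $f$ periodic, the whole family converges and the limit density does not depend on $x$.
\end{theo}

By Remark~\ref{rem:JS}, the convergence also holds in $L^1$.

\begin{theo}[{\cite[Proposition~A.1 and Theorem~3.1]{FJM}}; see \cite{CS} for $p\ne2$]\label{theo:FJM}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] For $y\in W^{1,1}(\Omega;\R^n)$ and $\lambda>0$ there is a map $\tilde y$ with $|\nabla\tilde y|\le C\lambda$ and
\[ \lambda|\{\tilde y\ne y\}|+\|\nabla\tilde y-\nabla y\|_{L^1}\le C\int_{\{|\nabla y|>\lambda\}}|\nabla y|\,dx. \]
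\item[(ii)] For $1<p<\infty$ and $y\in W^{1,p}(\Omega;\R^n)$ there is an $R\in{\rm SO}(n)$ with
\[ \|\nabla y-R\|_{L^p}\le C\|\dist(\nabla y,{\rm SO}(n))\|_{L^p}. \]
\end{itemize}
The constants depend only on $\Omega$ and $p$.
\end{theo}

\end{document}
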